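# A short proof of the representation theorem for evolutionary semigroups, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Kupper state that every evolutionary semigroup on a path space is the shift followed by a homogeneous expectation operator. We give a short, explicit construction of this operator: sample the time-one kernel repeatedly, glue the samples into one path, and average. No compactness argument or measure-extension theorem is needed.

The construction uses one property missing from the original axioms, namely that glued paths belong to the path space. All the examples of Denk, Kunze and Kupper have this property. We show that on every path space without it their theorem is false or vacuous. Our proof therefore covers every path space on which the theorem is true. On an arbitrary path space, the same proof gives the representation on a canonical enlargement.

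## 1. Setting and results

### 1.1. Definitions

Let $X$ be a complete separable metric space. For $x:\mathbb R\to X$, put $\pi_t x=x(t)$ and $\vartheta_t x=x(t+\cdot)$.

A *path space* [1, Definition 2.1] is a complete separable metric space $\mathcal X$ of right-continuous functions $\mathbb R\to X$, together with a map $\tau:\mathcal X\to\mathcal X$, satisfying the axioms below. We write $\mathcal F_t=\sigma(\pi_s:s<t)$; this is called $\mathcal F_{t-}$ in [1].

- **(P1)** The evaluations generate the Borel σ-algebra $\mathcal F$. Every path is continuous almost everywhere. If $x_n\to x$, then $x_n(t)\to x(t)$ at each continuity point $t$ of $x$.
- **(P2)** The map $\tau$ is $\mathcal F_0/\mathcal F$-measurable, and $\tau^{-1}A=A$ for $A\in\mathcal F_0$. Each $\tau x$ is continuous at $0$, and $\tau(\mathcal X)$ is Polish.
- **(P3)** The shifts map $\mathcal X$ into itself, and $(t,x)\mapsto\vartheta_t x$ is continuous.

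Let $B$ and $B_t$ be the spaces of bounded real functions measurable for $\mathcal F$ and $\mathcal F_t$, respectively. Put $\Theta_tF=F\circ\vartheta_t$. A *Markov operator* is an operator given by a probability kernel.

An *expectation operator* is a Markov operator $\mathbb E$ on $B$ such that $\mathbb EB\subset B_0$ and $\mathbb EF=F$ for $F\in B_0$. It is *homogeneous* if $\mathbb E\Theta_t\mathbb E=\mathbb E\Theta_t$ for all $t\ge0$.

Let $\overline{\mathcal X}$ be the set of functions $z:\mathbb R\to X$ that, for every $n$, agree on $(-\infty,n)$ with some member of $\mathcal X$. The *gluing property* is

$$\overline{\mathcal X}=\mathcal X. \tag{G}$$

It holds for $C(\mathbb R;X)$, for $D(\mathbb R;X)$ and for every other example in [1], because membership in these spaces can be checked on the half-lines $(-\infty,n)$. It also holds for all the "proper" path spaces of [1]; see §3.4.

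### 1.2. Results

**Theorem 1.** *Let $\mathcal X$ be a path space satisfying (G). For a semigroup $(T_t)_{t\ge0}$ of Markov operators on $B_0$, the following are equivalent.*

*(i) The semigroup is evolutionary: $T_t\Theta_{-t}F=F$ for all $F\in B_0$ and $t\ge0$.*

*(ii) There is a homogeneous expectation operator $\mathbb E$ with $T_t=\mathbb E\Theta_t$ on $B_0$ for all $t\geq 0$.*

*The operator $\mathbb E$ is unique. Conversely, for any homogeneous expectation operator $\mathbb E$, the formula in (ii) defines an evolutionary semigroup.*

The main theorem of [1], Theorem 4.5, asserts this equivalence and converse without (G). **In that generality it is false.** The next result says exactly what remains true.

**Theorem 2.**

*(a) There is a path space of continuous real functions on which the equation $y'=1$ defines an evolutionary semigroup that does not satisfy (ii).*

*(b) If a path space fails (G) and carries any evolutionary semigroup, then it carries one that does not satisfy (ii).*

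*(c) For every path space, Theorem 1 holds with $\mathbb E$ acting on bounded measurable functions on $\overline{\mathcal X}$. An evolutionary semigroup satisfies (ii) on $\mathcal X$ itself if and only if, for every $x$, the random path $Z^x$ in (4) below lies in $\mathcal X$ almost surely.*

### 1.3. Previous work and what is new

The representation theorem and its framework are due to Denk, Kunze and Kupper [1]. To my knowledge, theirs is the only proof in the literature. Their sequel [2] quotes the theorem for continuous paths. Criens and Kupper [3] prove a related correspondence for convex semigroups, but they assume $S_t=S_0\Theta_t$, so the operator corresponding to $\mathbb E$ is given from the start.

The proof in [1] proceeds as follows.

1. It constructs consistent kernels on all the $\mathcal F_s$, and hence finitely additive measures on $\bigcup_s\mathcal F_s$.
2. It uses inner regularity on spaces of stopped paths and a compact-class criterion to obtain countable additivity.
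3. It applies Carathéodory's extension theorem.
4. It recovers the measurability properties of the extension by two monotone-class arguments, and then checks homogeneity.

The gap is in step 2. A compact set of paths stopped at time $s$ is treated as a member of $\bigcup_r\mathcal F_r$. In general it is not one, since it constrains the entire future.

Under (G), the gap can be filled by invoking an extension theorem for consistent measures, such as those in [7, Chapter V] or [8, §1.1]; see also [4]. Indeed, (G) is a form of the classical hypothesis that decreasing sequences of atoms have nonempty intersection.

The proof below avoids the extension problem. It uses only $T_1$ to write down a formula for $\mathbb E$. The measures are images of Lebesgue measure, so they are automatically countably additive, and Fubini's theorem gives their measurability in $x$. The proof uses no lemma from [1], none of the continuity clauses of (P1)–(P3), and no topological assumption on $\tau(\mathcal X)$.

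Generating a Markov chain from independent uniform variables is classical, as is the use of this device in place of extension arguments; see Kallenberg [5, Lemma 3.22, Theorem 6.14 and Proposition 8.6]. The easy converse is argued as in [1]. What is new is the direct proof of (i) ⇒ (ii), and Theorem 2.

Section 2 contains the whole proof of Theorem 1. Section 3 concerns only the role of (G).

## 2. Proof of Theorem 1

Write $x\sim y$ if $x=y$ on $(-\infty,0)$. By right-continuity this can be tested at rational times, so the class $[x]$ belongs to $\mathcal F_0$. Functions in $B_0$ are constant on classes. Also $\tau x\sim x$, because $\tau^{-1}[x]=[x]$.

From $\pi_r\circ\vartheta_t=\pi_{r+t}$ we get $\Theta_tB_s=B_{s+t}$. Since the algebra $\bigcup_n\mathcal F_n$ generates $\mathcal F$, we have:

**(U)** A probability measure on $\mathcal F$, and hence a Markov operator on $B$, is determined by its values on the functions $\Theta_nF$ with $F\in B_0$ and $n\in\mathbb N$.

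We need the usual quantile method for sampling from one kernel. We include its proof for completeness.

**Lemma.** *Let $K$ be a probability kernel from a measurable space $S$ to a complete separable metric space $M$. There is a measurable $f:S\times(0,1)\to M$ such that $f(x,\cdot)$ has law $K(x,\cdot)$ under Lebesgue measure, for every $x$.*

*Proof.* List as $G_1,G_2,\dots$ the open balls with rational radii $\rho_j$ and centres $c_j$ in a countable dense set. Put $e(y)=\sum_j3^{-j}1_{G_j}(y)$.

For $v\in[0,1]$, let $r_m(v)=c_j$, where $j$ is the least index such that $\rho_j<1/m$ and the $j$th ternary digit of $v$ is $1$. If there is no such index, use $c_1$. Let $r(v)=\lim_m r_m(v)$ if this sequence is Cauchy, and $r(v)=c_1$ otherwise. Then $r$ is Borel and $r(e(y))=y$.

Let $q(x,u)=\min\{v:K(x,\{e\le v\})\ge u\}$. Then
$$q(x,u)\le v\iff u\le K(x,\{e\le v\}).$$
So $q$ is jointly measurable, and $q(x,\cdot)$ has the law of $e$ under $K(x,\cdot)$. Take $f=r\circ q$. ∎

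### (i) implies (ii)

**Step 1: sample.** Apply the lemma to the kernel $K(x,A)=(T_11_{\tau^{-1}A})(x)$ from $(\mathcal X,\mathcal F_0)$ to $\mathcal X$. Since $F\circ\tau=F$ on $B_0$, we obtain
$$T_1F(x)=\int_0^1F(f(x,u))\,du\qquad(F\in B_0). \tag{1}$$

By (i), $(T_1\Theta_{-1}1_{[x]})(x)=1$. In view of (1), this says that for each $x$ and almost every $u$,
$$\vartheta_{-1}f(x,u)\sim x. \tag{2}$$
The set where (2) fails is $\mathcal F_0\otimes\mathcal B(0,1)$-measurable, as one sees by testing at rational times. Redefine $f(x,u)=\vartheta_1\tau x$ on that set. Then (1) still holds, and (2) holds everywhere.

Let $U_1,U_2,\dots$ be independent uniform variables on a probability space $(\Omega,\Sigma,P)$. For example, split the binary digits of a point of the unit interval into infinitely many sequences. Put
$$Y_0^x=\tau x,\qquad Y_{n+1}^x=f(Y_n^x,U_{n+1}).$$
By (1), independence and induction,
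$$\int F(Y_n^x)\,dP=T_nF(x)\qquad(F\in B_0). \tag{3}$$

**Step 2: glue.** By (2), $Y_{n+1}^x(s-n-1)=Y_n^x(s-n)$ whenever $s<n$. We may therefore define
$$Z^x(s)=Y_n^x(s-n)\qquad\text{for any integer }n\ge0\text{ with }n>s. \tag{4}$$

The path $Z^x$ agrees with $\vartheta_{-n}Y_n^x\in\mathcal X$ on $(-\infty,n)$, so it lies in $\overline{\mathcal X}$. By (G), which is used only here, it lies in $\mathcal X$.

Each coordinate of $Z^x(\omega)$ is $\mathcal F_0\otimes\Sigma$-measurable in $(x,\omega)$. By Fubini's theorem,
$$\boxed{\ \mathbb EF(x)=\int F(Z^x)\,dP\ }$$
defines a Markov operator on $B$ with range in $B_0$. Since $\vartheta_nZ^x\sim Y_n^x$, equation (3) becomes
$$\mathbb E\Theta_nF=T_nF\qquad(F\in B_0,\ n=0,1,2,\dots). \tag{5}$$

**Step 3: check the identities.** Let $F\in B_0$ and $t\ge0$, and choose an integer $n\ge t$. As $\Theta_{t-n}F\in B_0$, equation (5) and (i) give
$$\mathbb E\Theta_tF=T_n\Theta_{t-n}F=T_tT_{n-t}\Theta_{-(n-t)}F=T_tF.$$
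This is the required representation. Its case $t=0$ shows that $\mathbb E$ is an expectation operator. For every $n$, it also gives
$$\mathbb E\Theta_t\mathbb E\,(\Theta_nF)=T_tT_nF=T_{t+n}F=\mathbb E\Theta_t\,(\Theta_nF).$$
By (U), $\mathbb E$ is homogeneous. Uniqueness follows from (5) and (U).

### The converse, and (ii) implies (i)

Let $\mathbb E$ be a homogeneous expectation operator. Then $T_t=\mathbb E\Theta_t$ is a Markov operator on $B_0$, and on $B_0$ we have
$$T_tT_s=\mathbb E\Theta_t\mathbb E\Theta_s=\mathbb E\Theta_{t+s}=T_{t+s},\qquad T_t\Theta_{-t}=\mathbb E=I.$$
This direction does not use (G). ∎

## 3. The role of the gluing property

Parts (b) and (c) of Theorem 2 use the Lusin–Souslin theorem [6, Theorem 15.1 and Corollary 15.2]: *if a Borel map between Polish spaces is injective on a Borel set $A$, then the image of $A$ is Borel and the inverse map on that image is Borel.*

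### 3.1. Proof of Theorem 2(a)

Let $\mathcal X$ consist of the continuous functions $\mathbb R\to\mathbb R$ with a finite limit at $+\infty$. Put
$$d(x,y)=\sum_{n\ge1}2^{-n}\Big(1\wedge\sup_{s\ge-n}|x(s)-y(s)|\Big),\qquad(\tau x)(s)=x(s\wedge0).$$
This is $C((-\infty,+\infty])$ with locally uniform convergence, so it is complete and separable. We check the axioms.

- (P1): The evaluations are continuous. They generate the Borel sets because $d(\cdot,y)$ can be computed from rational times.
- (P2): The map $\tau$ is a continuous idempotent, so its range is closed. We have $\pi_s\circ\tau=\pi_{s\wedge0}$, and $\pi_0$ is $\mathcal F_0$-measurable by continuity of the paths. This gives both measurability requirements.
- (P3): This follows because each path is uniformly continuous on every half-line $[-n,\infty)$.

On $C(\mathbb R;\mathbb R)$ define $(\varphi x)(s)=x(s\wedge0)+\max(s,0)$, the continuation of the past of $x$ with slope one. Then $\varphi\tau=\varphi$, and $\varphi\vartheta_t\varphi=\vartheta_t\varphi$ for $t\ge0$. Hence the $\mathcal F_0$-measurable maps
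$$\psi_t=\tau\vartheta_t\varphi:\mathcal X\to\mathcal X$$
satisfy $\psi_s\psi_t=\psi_{s+t}$ and $\vartheta_{-t}\psi_tx\sim x$. Thus $T_tF=F\circ\psi_t$ is an evolutionary semigroup.

Suppose (ii) holds, and let $k$ be the kernel of $\mathbb E$. Apply $\mathbb E\Theta_n=T_n$ to $1_{\{y:\,y(0)=n\}}\in B_0$ at the zero path. This gives
$$k(0,\{y\in\mathcal X:y(n)=n\})=1\qquad(n\in\mathbb N).$$
These sets have empty intersection, since paths in $\mathcal X$ converge at $+\infty$. This is a contradiction. ∎

### 3.2. Proof of Theorem 2(b)

Let $T$ be an evolutionary semigroup, and let $z\in\overline{\mathcal X}\setminus\mathcal X$. We modify $T$ so that pasts taken from $z$ continue along $z$.

Choose $x_n\in\mathcal X$ agreeing with $z$ on $(-\infty,n)$, and put $h(s)=\tau\vartheta_sx_n$ for any $n\ge s$. Since $\tau$ is constant on classes, this defines a map $h:\mathbb R\to\mathcal X$, which is Borel by (P3). Moreover, $h(s)\sim\vartheta_sz$, and $h(s)=h(s')$ exactly when $\vartheta_sz\sim\vartheta_{s'}z$.

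**Claim.** *There is an interval $J$ that $h$ maps bijectively onto $h(\mathbb R)$, such that $\{\vartheta_sz:s\in J\}$ is invariant under $\vartheta_t$ for every $t\ge0$.*

First note that a right-continuous function on $(-\infty,v)$, $v\le\infty$, with arbitrarily small periods is constant. Indeed, for $a<b<v$, points of the form $b-kp$, with $p$ a period and $k\in\mathbb N$, approach $a$ from the right.

If $z$ is constant, take $J=\{0\}$. If $z$ is periodic and nonconstant, it has a least positive period $p$, and we take $J=[0,p)$. This works because two $p$-periodic functions with the same past are equal.

Now suppose $z$ is not periodic. We show that each nonempty fibre $V$ of $h$ has a maximum. Assume not, and put $v=\sup V$. For $s<s'$ in $V$, the number $s'-s$ is a period of $z$ on $(-\infty,s')$. All times in $V$ have the same past, so it is a period on $(-\infty,v)$. There are two cases.

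- If $v=\infty$, then $z$ is periodic, a contradiction.
- If $v<\infty$, then $s'-s$ can be arbitrarily small. So $z$ is constant on $(-\infty,v)$, and $v\in V$, again a contradiction.

Let $J$ be the set of the maxima of the fibres. For $t\ge0$ and $p>0$, the equality $h(s+t+p)=h(s+t)$ implies $h(s+p)=h(s)$. Hence $s\in J$ implies $s+t\in J$. This proves the claim.

Let
$$O=\tau^{-1}(h(J))=\{x\in\mathcal X:x\sim\vartheta_sz\text{ for some }s\in\mathbb R\}.$$
For $x\in O$, let $\sigma(x)$ be the unique point of $J$ with $x\sim\vartheta_{\sigma(x)}z$. By Lusin–Souslin, $O\in\mathcal F_0$ and $\sigma$ is $\mathcal F_0$-measurable.

Define $\psi_t:O\to O$ by $\psi_tx=h(\sigma(x)+t)$. The claim gives $\vartheta_{\sigma(\psi_tx)}z=\vartheta_{\sigma(x)+t}z$, so $\psi_s\psi_t=\psi_{s+t}$. Also $\vartheta_{-t}\psi_tx\sim x$. Therefore
$$S_tF(x)=\begin{cases}F(\psi_tx),&x\in O,\\ T_tF(x),&x\notin O\end{cases}$$
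defines Markov operators on $B_0$ that satisfy $S_t\Theta_{-t}=I$, and the semigroup law holds at points of $O$.

Since $\vartheta_{-t}O\subset O$, we have
$$T_t1_O\le T_t\Theta_{-t}1_O=1_O.$$
Thus the kernel of $T_t$ at a point $x\notin O$ does not charge $O$. Consequently $S_tS_sF(x)=T_tT_sF(x)=S_{t+s}F(x)$ at such points. So $S$ is an evolutionary semigroup.

Suppose $S$ satisfies (ii) with kernel $k$. Fix $x\in O$ and put $w=\vartheta_{\sigma(x)}z$, so that $w\notin\mathcal X$. Let
$$A_n=\{y\in\mathcal X:y=w\text{ on }(-\infty,n)\}.$$
Then $1_{A_n}=\Theta_n1_{[\psi_nx]}$, and hence $k(x,A_n)=S_n1_{[\psi_nx]}(x)=1$ for every $n$. But $\bigcap_nA_n=\varnothing$, a contradiction. ∎

### 3.3. Proof of Theorem 2(c)

The set $\overline{\mathcal X}$ is shift-invariant and consists of right-continuous functions. Give it the σ-algebras $\overline{\mathcal F}$ and $\overline{\mathcal F}_t$ generated by the evaluations. The definition of a homogeneous expectation operator, and (U), carry over unchanged.

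The spaces $\mathcal X$ and $\overline{\mathcal X}$ have the same set of pasts $x|_{(-\infty,0)}$. Both $\mathcal F_0$ and $\overline{\mathcal F}_0$ are pullbacks of the cylinder σ-algebra on that set. So restriction identifies the two versions of $B_0$.

Without (G), Steps 1 and 2 still produce $Z^x\in\overline{\mathcal X}$. The boxed formula then defines a Markov operator on $\overline{\mathcal X}$ with range in $B_0$ that satisfies (5). Step 3 and the converse apply word for word. This proves the first assertion.

For the second, the map $y\mapsto y|_{\mathbb Q}$ is injective and measurable on $\overline{\mathcal X}$. By Lusin–Souslin, it takes $\mathcal X$ onto a Borel subset of $X^{\mathbb Q}$. Hence $\mathcal X\in\overline{\mathcal F}$.

Suppose $Z^x\in\mathcal X$ almost surely for each $x$. Replace $Z^x$ by $\tau x$ wherever it is not in $\mathcal X$. This preserves joint measurability and (5), so Step 3 gives (ii) on $\mathcal X$.

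Conversely, suppose (ii) holds on $\mathcal X$ with kernel $k$. The measure $A\mapsto k(x,A\cap\mathcal X)$ and the law of $Z^x$ both integrate $\Theta_nF$ to $T_nF(x)$, for every $F\in B_0$ and every $n$. By (U) they coincide, so $Z^x\in\mathcal X$ almost surely. ∎

### 3.4. Proper path spaces satisfy (G)

Axiom (P6) for proper path spaces [1, §5.2] implies the following. For each $\delta>0$ there is $t_0$ such that any two paths agreeing on $(-\infty,t_0)$ are at distance less than $\delta$.

Let $z\in\overline{\mathcal X}$, and choose $x_n\in\mathcal X$ agreeing with $z$ on $(-\infty,n)$. Then $(x_n)$ is Cauchy. By (P1), its limit $x\in\mathcal X$ equals $z$ almost everywhere. By right-continuity $x=z$, so (G) holds.

Thus Theorem 1 justifies the uses of the representation theorem in [1] and [2] for continuous paths, càdlàg paths and proper path spaces.
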